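\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\RA}{\mathscr{A}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\NHH}{\mathrm{NHH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Phantoms on the ten-point blow-up via a cubic curve}
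\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma--Xiong--Yang which produces
infinitely many universal phantom categories on the blow-up of the complex
projective plane at ten general points. Using a degeneration that goes back to
Petrakiev, we show that Krah's involution carries every exceptional collection
of line bundles on the blow-up at ten very general points of a smooth cubic to
a non-full exceptional collection on the general blow-up. On the latter
surface, no individual linear system has to be examined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================================
\section{Introduction}

A \emph{phantom} on a smooth complex projective variety $X$ is a non-zero
admissible subcategory of the bounded derived category $\DC(X)$ with trivial
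Grothendieck group. The earliest ones, due to Gorchinskiy--Orlov \cite{GO13}
and B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BGvBKS15}, come from
surfaces of general type. Krah \cite{Kra24} then found one on the blow-up of
$\PB^2$ at ten general points. Examples followed on the blow-up at eleven
points \cite{KKL+26,MXY25} and on blow-ups of Hirzebruch surfaces
\cite{KKL+26,HLSZ26}. In \cite{MXY26}, Ma--Xiong--Yang showed that Krah's
surface carries an infinite sequence of phantoms. Our aim is to give a simpler
proof of their theorem.

Let $X$ be the blow-up of $\PB^2$ at ten distinct points. We identify $\Pic(X)$
with the lattice $\Lambda$ spanned by the class $H$ of a line and the
exceptional classes $E_1,\dots,E_{10}$. The canonical class
$K=-3H+\sum E_i$ has $K^2=-1$, so Krah's involution
\[
\iota:\Lambda\longrightarrow\Lambda,\qquad \iota(D):=-D-2(D\cdot K)K,
\]
is an isometry fixing $K$. For $3\le j\le 10$ and $a\ge0$, put
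\begin{align*}
A&:=2K-H+E_1+E_2, & B_j&:=2K-E_j,\\
G&:=4K-H+E_1, & F_a&:=4(a+1)K-(a+1)H+aE_1+E_2.
\end{align*}

\begin{thm}[{\cite[Theorem 1.1]{MXY26}}]\label{mainthm}
On the blow-up $X$ of $\PB^2$ at ten general points, and for each $a\ge0$, the
line bundles
\[
\CO_X,\ \CO_X(A),\ \CO_X(B_3),\dots,\CO_X(B_{10}),\ \CO_X(G),\
\CO_X(F_a),\ \CO_X(F_{a+1})
\]
form an exceptional collection of maximal length which is not full. Its right
orthogonal complement $\RA_X^{(a)}$ is a universal phantom.
\end{thm}

The proof in \cite{MXY26} lists the differences of these thirteen classes.
They define linear systems of plane curves whose multiplicities grow with $a$.
These systems are shown to be empty by Cremona transformations and Dumnicki's
method \cite{Dum07}, in which a triangle of monomials is cut into ten pieces
and the lattice points of each piece are counted line by line. Non-fullness is
then deduced from Kuznetsov's theory of heights \cite{Kuz15}.

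We obtain Theorem \ref{mainthm} from a statement in which the particular
classes play no role. Let $X_0$ be the blow-up of $\PB^2$ at ten very general
points of a smooth cubic; the precise condition is \eqref{injective} below.

\begin{thm}\label{transfer}
Let $\CO(D_1),\dots,\CO(D_n)$ be any exceptional collection of line bundles on
$X_0$. Then $\CO(\iota D_1),\dots,\CO(\iota D_n)$ is a non-full exceptional
collection on the blow-up $X$ at ten general points, and there are no non-zero
morphisms between distinct members of it.
\end{thm}

\subsection*{Strategy of the proof}
All the vanishing on $X$ comes from one inequality:
\begin{equation}\label{key}
h^0(X,D)\le h^2(X_0,\iota D)\qquad\text{for every } 0\ne D\in\Lambda .
\end{equation}
To prove it, we move one point off the cubic. The leading term of a section
along the cubic is a binary form with values in a line bundle, and the
discriminants of its factors bound its degree from below. Three applications
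of \eqref{key} give the exceptionality and the absence of morphisms in Theorem
\ref{transfer}. Finally, line bundles with no morphisms between them cannot
generate a skyscraper sheaf.

The inequality \eqref{key} is essentially due to Petrakiev. For positive
degree and multiplicities it is, after Serre duality, the case
$\mu=2D\cdot K+1$ of \cite[Theorem 4]{Pet09}, which is proved there with a
reducible degeneration. The use of the leading term and of a stable normal
bundle is also his idea \cite{Pet12}; see Pokora--Szemberg \cite[\S2]{PS26}
for its formulation in terms of reflections of nef classes. We prove
\eqref{key} in full and rely on none of these results. The non-fullness
argument is Ringel's process of simplification \cite{Rin76}, which we also
reprove. What we add is the observation that \eqref{key} transports whole
exceptional collections along Krah's involution.

\subsection*{Organization}
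Section \ref{prelim} contains three general lemmas. Section \ref{special}
introduces $X_0$ and the collections on it. Theorems \ref{mainthm} and
\ref{transfer} are proved in Section \ref{general}. Section \ref{compare},
which is not needed for them, uses \eqref{key} to recover the fact that the
$\RA_X^{(a)}$ are pairwise distinct.

\subsection*{Notation and conventions}
The ground field is $\CN$. We write $h^i(X,D)$ for $\dim H^i(X,\CO_X(D))$ and
call $D$ \emph{acyclic} if these numbers vanish for all $i\geq 0$. The Euler
characteristic $\chi(D)=1+\frac12D\cdot(D-K)$ does not depend on the ten
points, and $\chi(\iota D)=\chi(D)$. A statement about a given class or
collection holds for \emph{general} points if it holds on a non-empty Zariski
open set of configurations. As in the proof in \cite{MXY26}, the open set in
Theorem \ref{mainthm} may depend on $a$. Outside a countable union of proper
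closed subsets, the conclusion holds for all $a$ at once.

%=====================================================================
\section{Preliminaries}\label{prelim}

\subsection{Exceptional collections and phantom categories}
On a rational surface $X$ every line bundle is exceptional. Hence line bundles
$L_i=\CO_X(D_i)$, $1\le i\le n$, form an exceptional collection exactly when
$D_i-D_j$ is acyclic for all $i<j$. In that case there is a semi-orthogonal
decomposition $\DC(X)=\langle\RA,L_1,\dots,L_n\rangle$, where $\RA$ is the
right orthogonal complement \cite{Bon90}. The collection is \emph{full} if
$\RA=0$.

\begin{lem}[cf.\ \cite{Rin76}]\label{nonfull}
If $\Hom(L_i,L_j)=0$ for all $i\ne j$, then the collection $L_1,\dots,L_n$ is
not full.
\end{lem}

\begin{proof}
Let $\CF$ be the class of sheaves having a finite filtration with successive
quotients among the $L_i$. It consists of vector bundles and is closed under
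extensions. We claim that it contains the kernel and cokernel of every
morphism $f:E\to F$ with $E,F\in\CF$.

We use induction on the rank of $E$, the case $E=0$ being trivial. Let
$L\subset E$ be the first step of the filtration of $E$. If $f(L)=0$, apply
the induction hypothesis to $\bar f:E/L\to F$. It has the same cokernel as
$f$, and $\ker f$ is an extension of $\ker\bar f$ by $L$. If $f(L)\neq0$, let
$F^{(j)}$ be the first step of the filtration of $F$ containing $f(L)$. The
map $L\to F^{(j)}/F^{(j-1)}$ is non-zero, hence an isomorphism by our
assumption. Thus $f|_L$ is injective and $F^{(j)}=F^{(j-1)}\oplus f(L)$, so
$F/f(L)\in\CF$. Now $f$ has the same kernel and cokernel as $E/L\to F/f(L)$,
and the claim follows.

By the claim and the long exact sequence of cohomology sheaves, the complexes
with all cohomology sheaves in $\CF$ form a triangulated subcategory of
$\DC(X)$. It contains every $L_i$, but not the structure sheaf of a point.
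\end{proof}

A phantom $\RA\subset\DC(X)$ is \emph{universal} if
$\RA\boxtimes\DC(Z)\subset\DC(X\times Z)$ is a phantom for every smooth
projective variety $Z$. The next lemma is standard; compare \cite[\S4]{GO13}.

\begin{lem}\label{universal}
On the blow-up $X$ of $\PB^2$ at ten distinct points, an exceptional
collection has length at most $13$. If $L_1,\dots,L_{13}$ is a non-full one,
then its right orthogonal complement $\RA$ is a universal phantom.
\end{lem}

\begin{proof}
The variety $X\times Z$ is the blow-up of $\PB^2\times Z$ along ten copies of
$Z$. So the projective bundle and blow-up formulas \cite{Orl93} show that
$K_0(X)\cong\ZN^{13}$ and that $K_0(X)\otimes K_0(Z)\to K_0(X\times Z)$ is
onto. For a collection of length $n$ we have $K_0(X)=K_0(\RA)\oplus\ZN^n$.
Hence $n\le13$, and for $n=13$ the classes $[L_i]$ generate $K_0(X)$. By base
change \cite[\S5]{Kuz11},
\[
\DC(X\times Z)=\langle\RA\boxtimes\DC(Z),\,L_1\boxtimes\DC(Z),\dots,
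L_{13}\boxtimes\DC(Z)\rangle .
\]
In the resulting direct sum decomposition of $K_0(X\times Z)$, the last
thirteen summands already generate. Therefore $K_0(\RA\boxtimes\DC(Z))=0$,
while $\RA\boxtimes\DC(Z)\neq0$ because $\RA\ne0$.
\end{proof}

Some authors also require a phantom to have zero Hochschild homology. This
follows from the same decomposition by additivity, since
$\dim\HH_\bullet(X\times Z)=13\dim\HH_\bullet(Z)$.

\subsection{Binary forms over a curve}
A rank two bundle $V$ on a smooth projective curve $C$ is \emph{stable} if
$2\deg R<\deg V$ for every invertible subsheaf $R\subset V$. The following is
a variant of the classical description of curves on a ruled surface
\cite[Proposition V.2.21]{Har77}.

\begin{lem}\label{forms}
Let $V$ be stable of rank two, let $M\in\Pic(C)$, and let $k\ge0$. If
$\Sym^kV\otimes M$ has a non-zero section, then so does some positive power of
$\delta:=M^{2}\otimes(\det V)^{k}$.
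\end{lem}

\begin{proof}
The section defines an effective divisor of class $\CO(k)\otimes\pi^*M$ on the
ruled surface $\pi:\PB(V)\to C$. The rule $\CO(k)\otimes\pi^*M\mapsto\delta$
is a homomorphism $\Pic(\PB(V))\to\Pic(C)$, so we may assume that this divisor
is prime.

If $k=0$, the divisor is a fibre and $\deg\delta=2$. If $k=1$, then
$M^{-1}\subset V$, and $\deg\delta>0$ by stability. In both cases a high power
of $\delta$ has sections. If $k\ge2$, the section is an irreducible binary
form over $\CN(C)$, so its discriminant is non-zero. The discriminant of a
binary form of degree $k$ is an invariant of degree $2k-2$ and weight
$k(k-1)$. It is therefore a section of
$M^{2k-2}\otimes(\det V)^{k(k-1)}=\delta^{k-1}$.
\end{proof}

%=====================================================================
\section{Exceptional collections on a special blow-up}\label{special}

Fix a smooth cubic $C\subset\PB^2$. Choose $p_1,\dots,p_{10}\in C$ so that
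$\CO_C(1)$, $\CO_C(p_1),\dots,\CO_C(p_{10})$ are linearly independent over
$\ZN$ in $\Pic(C)$. This can be done one point at a time, since each step
excludes only countably many points of $C$. Let $X_0$ be the blow-up at these
points, and write $C$ also for the strict transform of the cubic. Then
$C\in|-K|$, and
\begin{equation}\label{injective}
\text{the restriction map }\Lambda=\Pic(X_0)\longrightarrow\Pic(C)
\text{ is injective.}
\end{equation}

In particular, no three of the points are collinear. So the pencils
$P:=H-E_1$ and $Q:=H-E_2$ define a birational morphism
$X_0\to\PB^1\times\PB^1$, which contracts the nine disjoint $(-1)$-curves
\[
e_2:=H-E_1-E_2,\qquad e_j:=E_j\quad(3\le j\le10).
\]
The classes below are the starting point of \cite{MXY26}, but we consider them
on $X_0$ rather than on the general blow-up.

\begin{prop}\label{start}
For every $a\ge0$, the line bundles with classes
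\begin{equation}\label{collection}
0,\ e_2,\dots,e_{10},\ P,\ Q+aP,\ Q+(a+1)P
\end{equation}
form an exceptional collection on $X_0$.
\end{prop}

\begin{proof}
The classes $-P$ and $-Q-bP$, $b\in\ZN$, are acyclic on $\PB^1\times\PB^1$ by
the K\"unneth formula, hence also on $X_0$. The class $-e_j$ is acyclic
because $H^\bullet(\CO_{X_0})\to H^\bullet(\CO_{e_j})$ is an isomorphism. An
earlier term of \eqref{collection} minus a later one is either one of these
classes $M$, or has the form $M+e_i$ with $M\cdot e_i=0$. In the second case
it is acyclic by the exact sequence
\[
0\longrightarrow\CO(M)\longrightarrow\CO(M+e_i)\longrightarrow
\CO_{e_i}(-1)\longrightarrow0. \qedhere
\]
\end{proof}

%=====================================================================
\section{Phantoms on the general blow-up}\label{general}

\subsection{A bound for global sections}
Let $Y$ be the blow-up of $\PB^2$ at $p_1,\dots,p_9$, and let $N$ be the
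normal bundle of $C$ in $Y$. It has degree zero, and it is non-trivial by
\eqref{injective}. We move $p:=p_{10}$ along a line transverse to $C$ at $p$.
Let $p(t)$ be a linear parametrization of this line with $p(0)=p$, restricted
to a Zariski open neighbourhood $T\subset\mathbb A^1$ of $0$ on which $p(t)$
avoids $p_1,\dots,p_9$.

Let $\CX$ be the blow-up of $Y\times T$ along the graph of $t\mapsto p(t)$. It
is smooth and projective over $T$. Its fibre $X_t$ is the blow-up of $\PB^2$
at $p_1,\dots,p_9,p(t)$, which for $t=0$ is the surface of Section
\ref{special}. Let $I\subset\CO_\CX$ be the ideal of the curve
$C\subset X_0\subset\CX$, and let $V:=I/I^2$ be its conormal bundle.

\begin{lem}\label{stable}
The bundle $V$ is stable, and $\det V=\CO(K)|_C$.
\end{lem}

\begin{proof}
The conormal sequence $0\to\CO_C\to V\to\CO_{X_0}(-C)|_C\to0$ shows that
$\det V=\CO(K)|_C$, which has degree $1$, and that $\CO_C$ is a subbundle of
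$V$.

We claim that $N^{-1}$ is a subbundle too. The projection $\CX\to Y$ induces a
map of conormal bundles $N^{-1}\to V$, which clearly has no zero away from
$p$. Choose local coordinates $x,y$ on $Y$ at $p$ with $C=\{y=0\}$ and
$p(t)=(0,t)$. Near the point of $C$ over $p$, the threefold $\CX$ has
coordinates $x,v,t$ with $y=t+xv$, and $I=(v,t)$. Our map sends the generator
$y$ to $t+xv$, which is non-zero in the fibre of $V$ at $x=0$. This proves the
claim.

Suppose that $R\subset V$ is invertible of degree at least $1$. Then $R$ lies
in neither of the degree zero subbundles $\CO_C$ and $N^{-1}$. So it maps
non-trivially to both quotients $\det V$ and $\det V\otimes N$. These have
degree $1$, so both maps are isomorphisms. Hence $N$ is trivial, a
contradiction.
\end{proof}

\begin{prop}[cf.\ {\cite[Theorem 4]{Pet09}}]\label{bound}
Let $0\ne D\in\Lambda$, and let $X$ be the blow-up of $\PB^2$ at ten general
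points. Then $h^0(X,D)\le h^2(X_0,\iota D)$.
\end{prop}

\begin{proof}
The classes $H$ and $E_i$ extend to $\CX$, so there is a line bundle $\CL$ on
$\CX$ of class $D$ on every fibre. The $\CO(T)$-module $W:=H^0(\CX,\CL)$ is
finitely generated and torsion-free, hence free. Its rank equals $h^0(X_t,D)$
for all but finitely many $t$, so it is at least $h^0(X,D)$ by
semicontinuity. Thus $W/tW$ is a subspace of $H^0(X_0,D)$ of dimension at
least $h^0(X,D)$. On $X_0$ we have
\[
D-(2D\cdot K+1)C=K-\iota D .
\]
By Serre duality, it therefore suffices to show that each non-zero
$s_0\in W/tW$ vanishes along $C$ to order greater than $2D\cdot K$.

Lift $s_0$ to $s\in W$, and let $k\ge0$ be the largest integer such that $s$
is a section of $I^k\CL$. Then $s_0$ vanishes along $C$ to order at least $k$.
Moreover, $s$ gives a non-zero section of
\[
I^k\CL/I^{k+1}\CL=\Sym^kV\otimes\CO(D)|_C .
\]
By Lemmas \ref{forms} and \ref{stable}, some positive power of
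$\CO(2D+kK)|_C$ has a non-zero section. This line bundle has degree
$k-2D\cdot K$, so $k\ge2D\cdot K$.

If equality holds, the line bundle is torsion, and \eqref{injective} gives
$2D+kK=0$. But then $s_0$ shows that both $D$ and $D-kC=-D$ are effective on
$X_0$. This contradicts $D\ne0$. Hence $k>2D\cdot K$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $i<j$ and $D:=D_i-D_j$. This class is acyclic on $X_0$, so it is neither
$0$ nor $K$. We apply Proposition \ref{bound} to the non-zero classes
$\iota D$, $\iota(K-D)$ and $-\iota D$. Together with Serre duality, this
gives
\begin{align*}
h^0(X,\iota D)&\le h^2(X_0,D)=0,\\
h^2(X,\iota D)=h^0(X,\iota(K-D))&\le h^0(X_0,D)=0,\\
h^0(X,-\iota D)&\le h^0(X_0,D-C)\le h^0(X_0,D)=0 .
\end{align*}
As $\chi(\iota D)=\chi(D)=0$, the first two lines show that $\iota D$ is
acyclic on $X$. So the collection is exceptional. The first and third lines
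show that there are no non-zero morphisms between distinct members. By Lemma
\ref{nonfull}, the collection is not full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $e_j\cdot K=-1$ and $P\cdot K=Q\cdot K=-2$, we have
\[
\iota(e_2)=A,\quad \iota(e_j)=B_j\ \ (j\ge3),\quad \iota(P)=G,\quad
\iota(Q+aP)=F_a .
\]
Thus the thirteen classes of the theorem are the images of \eqref{collection}
under $\iota$. They form a non-full exceptional collection by Proposition
\ref{start} and Theorem \ref{transfer}. Lemma \ref{universal} gives the
remaining assertions.
\end{proof}

\begin{rem}
The proof of Proposition \ref{start}, with $\PB^2$ in place of
$\PB^1\times\PB^1$, shows that $0,E_1,\dots,E_{10},H,2H$ is exceptional on
$X_0$. So Theorem \ref{transfer} also yields the phantom of \cite{Kra24}.
Moreover, the absence of morphisms in Theorem \ref{transfer} is the hypothesis
under which Kuznetsov--Liu--Perry \cite[Theorem 1.7]{KLP26} construct a
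bounded $t$-structure on the orthogonal complement.
\end{rem}

%=====================================================================
\section{Distinguishing the phantoms}\label{compare}

In \cite{MXY26} the categories $\RA_X^{(a)}$ are told apart by Hochschild
cohomology, and the required Ext groups take a second diagram-cutting
argument. We follow the same route, but read these groups off from Proposition
\ref{bound}. We do not revisit the comparison with phantoms on other surfaces.

Write $D_1,\dots,D_{13}$ for the classes \eqref{collection}, and put
$L_i:=\CO_X(\iota D_i)$ with $X$ general. The degrees $d_i:=-K\cdot D_i$ form
the non-decreasing sequence
\begin{equation}\label{degrees}
0,\ \underbrace{1,\dots,1}_{9},\ 2,\ 2a+2,\ 2a+4 .
\end{equation}

\begin{lem}\label{exts}
Let $i<j$ and $m:=d_j-d_i$. Then
\[
\Ext^\bullet(L_i,L_j)=\CN^{m}[-2],\qquad
\Ext^\bullet(L_j,L_i\otimes\omega_X^{-1})=\CN^{m+1}[-1].
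\]
\end{lem}

\begin{proof}
Put $D:=D_j-D_i$ and $D':=-K-D$. We must compute the cohomology of $\iota D$
and $\iota D'$ on $X$. On $X_0$, the class $D'-C=-D$ is acyclic, and so is its
Serre dual $D-C$. Hence $D$ and $D'$ have the same cohomology on $X_0$ as
their restrictions to $C$. These restrictions have degrees $m\geq 0$ and
$-m-1$, and the first is non-trivial by \eqref{injective}. Therefore
\[
H^\bullet(X_0,D)=\CN^m[0],\qquad H^\bullet(X_0,D')=\CN^{m+1}[-1].
\]
In particular, neither class equals $K$, and both are non-zero. Proposition
\ref{bound} and Serre duality give
\[
h^0(X,\iota D)=h^0(X,\iota D')=h^2(X,\iota D')=0,\qquad h^2(X,\iota D)\le m .
\]
Since $\chi(\iota D)=m$ and $\chi(\iota D')=-m-1$, the lemma follows.
\end{proof}

\begin{prop}[{\cite[\S5]{MXY26}}]
We have $\dim\HH^3(\RA_X^{(a)})=88a^2+220a+206$. Hence the $\RA_X^{(a)}$,
$a\ge0$, are pairwise non-equivalent as DG categories.
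\end{prop}

\begin{proof}
By \cite[Theorem 3.3 and Proposition 3.7]{Kuz15}, there is an exact triangle
$\NHH^\bullet\to\HH^\bullet(X)\to\HH^\bullet(\RA_X^{(a)})$ and a spectral
sequence $E_1^{-p,q}\Rightarrow\NHH^{q-p}$, where $E_1^{-p,q}$ is the degree
$q$ part of
\[
\bigoplus_{i_0<\dots<i_p}\Big(\bigotimes_{l=1}^{p}
\Ext^\bullet(L_{i_{l-1}},L_{i_l})\Big)\otimes
\Ext^\bullet(L_{i_p},L_{i_0}\otimes\omega_X^{-1}[-2]).
\]
The class $-K$ is acyclic on $X$: no cubic contains ten general points,
$h^0(X,2K)=0$, and $\chi(-K)=0$. By this and Lemma \ref{exts}, the term
$E_1^{-p,q}$ vanishes unless $p\ge1$ and $q=2p+3$. So the spectral sequence
degenerates, and $\NHH^4=E_1^{-1,5}$.

As $X$ is rational, $H^2(T_X)=H^0(\Omega_X\otimes\omega_X)^*=0$. Thus
$\HH^3(X)=H^2(T_X)\oplus H^1(\omega_X^{-1})$ and
$\HH^4(X)=H^2(\omega_X^{-1})$ both vanish, and
\[
\dim\HH^3(\RA_X^{(a)})=\dim\NHH^4=\sum_{i<j}(d_j-d_i)(d_j-d_i+1).
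\]
Substituting \eqref{degrees} gives the stated polynomial, which is strictly
increasing for $a\ge0$.
\end{proof}

%=====================================================================
\end{document}
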